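\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathtools,mathrsfs,bbm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\1}{\mathbbm 1}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\lip}{{\rm lip}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\mathscr L}
\newcommand{\Haus}{\mathcal H}
\newcommand{\Dir}{D^{1,p}_{\mm}(\X)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

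\title{Metric Sobolev spaces of maximal rank:\\ Euclidean charts and surjectivity of the \(p\)-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an inverse function theorem for the Sobolev calculus on an arbitrary metric measure space. Suppose that the cotangent module has dimension \(n\) on a set of \(\sigma\)-finite \(n\)-dimensional Hausdorff measure. Then almost all of this set is covered by compact pieces on which the metric Sobolev functions are exactly the pullbacks of classical Sobolev functions on \(\R^n\), with energy bounds in both directions. The hypothesis is also necessary. Neither doubling nor a Poincar\'e inequality is assumed, and every \(p\in[1,\infty)\) is allowed. Poincar\'e and Sobolev inequalities, Rellich compactness, and Lusin--Lipschitz approximation are therefore automatic on these pieces. This applies, for example, to every measure on \(\R^n\) for which the gradient is closable. We also determine all measures on \(\R^N\) whose Sobolev functions have the Lusin--Lipschitz property. Finally, on spaces of maximal rank the Dirichlet space is complete and, for \(p>1\), every divergence measure is a \(p\)-Laplacian. Both conclusions fail for the Lebesgue measure on a suitable planar continuum.
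\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{General overview}
The theory of Sobolev functions on a metric measure space has two layers. The first is available on every space. It comprises weak upper gradients, the cotangent and tangent modules \cite{Gig}, and the duality between functions, derivations, and divergence measures, developed in full generality by Ambrosio, Ikonen, Lu\v ci\'c, and Pasqualetto \cite{AILP1,AILP2}. The second comprises embedding theorems, compactness, Lusin-type approximation, and the solvability of equations. It is usually derived from a doubling condition and a Poincar\'e inequality \cite{Ch,HK,HKST}. Some assumption is needed, because an upper gradient controls a function only along curves, and the curves may fail to connect different parts of the space.

The purpose of this paper is to obtain the second layer, on a family of compact sets exhausting the space, from a dimension count in the first. The dimension of the cotangent module never exceeds the Hausdorff dimension \cite{EBS}. We study the extremal case, which we call \emph{maximal rank}, and obtain the following results:
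\begin{itemize}
\item[1)] An {\bf inverse function theorem}: the rank is maximal if and only if the Sobolev space is, piecewise, the classical unweighted Sobolev space of a Euclidean space.
\item[2)] The {\bf Poincar\'e, Sobolev, and Rellich theorems} on these pieces. In particular, they hold for all weights on \(\R^n\) with closable gradient.
\item[3)] A characterisation of the measures on \(\R^N\) having the {\bf Lusin--Lipschitz property}.
\item[4)] The {\bf surjectivity of the \(p\)-Laplacian} in maximal rank, and its failure in general. The question of surjectivity is raised in the introduction of \cite{AILP2}.
\end{itemize}
Our main tool is the vector calculus of \cite{AILP2}, which we combine with a singular integral argument originating in \cite{All,DPR}. The closest earlier results are those of De Philippis--Rindler \cite{DPR} and Bate--Weigt \cite{BW}, who deduce from \(n\) independent directions that a measure is absolutely continuous or that a set is rectifiable. Those conclusions by themselves do not constrain Sobolev functions: on a Cantor set of positive length, every \(L^p\)-function is Sobolev. Section \ref{sec:notes} compares our results with the literature in more detail.

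\subsection{Contents of this work}
\subsubsection*{Sobolev charts}
Let \(\Dir\) be the space of measurable functions on \((\X,\sfd,\mm)\) having a minimal weak upper gradient \(|Df|\in L^p(\mm)\). A bi-Lipschitz map \(\varphi\) from a compact set \(K\subseteq\X\) into \(\R^n\) is a
\[
\textbf{Sobolev chart}
\]
if it sends \(\mm|_K\) to a measure comparable to \(\Leb^n|_{\varphi(K)}\), and if the equation
\[
f=u\circ\varphi\quad\mm\text{-a.e.\ on }K
\]
can be solved linearly in both directions. That is, each \(f\in\Dir\) yields \(u\in W^{1,p}_{loc}(\R^n)\) with \(\|\nabla u\|_{L^p}\leq C\||Df|\|_{L^p(\mm)}\), and conversely (Definition \ref{def:chart}). The set \(K\) does not depend on the function. Our main result, Theorem \ref{thm:main}, states that the following are equivalent for a Borel set \(A\):
\begin{itemize}
\item the cotangent module has dimension at least \(n\) on \(A\), and \(\mm|_A\) is concentrated on a set of \(\sigma\)-finite \(\Haus^n\)-measure;
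\item \(\mm\)-almost all of \(A\) is covered by countably many \(n\)-dimensional Sobolev charts.
\end{itemize}
A space has \textbf{maximal rank} if it decomposes into such sets, with \(n\) allowed to vary.

Here is the idea of the proof. We push \(n\) vector fields with divergence forward to \(\R^n\). Near a typical point they are close in \(L^1\) to the coordinate fields. A weak-type estimate then gives an isoperimetric inequality with a small additive error. The error is invisible to sets that occupy a fixed fraction of a ball. After truncating \(f\), we thus compare its medians on nested balls with no error at all, and summation over the scales produces a Poincar\'e inequality.

\subsubsection*{Weighted Euclidean spaces}
Consider any finite measure \(\mu\) on \(\R^n\) for which the gradient is closable in \(L^p(\mu)\). By Corollary \ref{cor:closable}, for each \(\varepsilon>0\) there are a compact set \(K\) with \(\mu(\R^n\setminus K)<\varepsilon\) and a bounded linear operator
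\[
T\colon W^{1,p}(\R^n,\mu)\to W^{1,p}(\R^n)\quad\text{ with }Tf=f\text{ a.e.\ on }K.
\]
No integrability is required of the reciprocal of the weight. For an arbitrary measure on \(\R^N\), Theorem \ref{thm:lusin} shows that maximal rank is equivalent to the \textbf{Lusin--Lipschitz property}: every Sobolev function is Lipschitz on each of countably many sets that cover almost all of the space.

\subsubsection*{Potential theory}
A space of maximal rank splits into countably many components, each of which supports a weighted Poincar\'e inequality, and its Dirichlet space is complete (Theorem \ref{thm:components}). For \(p>1\) it follows that
\[
\bigcup_{f\in\Dir}\boldsymbol\Delta_p(f)=\{\text{divergence measures}\},
\]
where \(\boldsymbol\Delta_p\) is the \(p\)-Laplacian of \cite{AILP2} (Theorem \ref{thm:surj}). Losing a single dimension can destroy this identity: Theorem \ref{thm:knaster} gives a counterexample on a compact connected planar set of positive area whose cotangent module is nowhere trivial.

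These results have two limitations. The constants depend on the chart, so no scale-invariant inequality on the whole space is asserted. Also, we do not characterise all spaces with surjective \(p\)-Laplacian. Spaces such as the Heisenberg group, whose rank is smaller than their dimension, lie outside our positive results.

\section{Preliminaries}
Throughout, \((\X,\sfd)\) is a complete separable metric space, \(\mm\) is a Borel measure that is finite on bounded sets, \(p\in[1,\infty)\), and \(q\) is the conjugate exponent. The symbol \(B_r(z)\) denotes an open Euclidean ball. We write \(\dot W^{1,p}(\R^n)\) for the set of \(u\in W^{1,p}_{loc}(\R^n)\) with \(\nabla u\in L^p\), and \(\LIP_{bs}(\X)\) for the Lipschitz functions with bounded support.

\subsection{Metric Sobolev spaces}
We use the notation of \cite{AILP2}. The Dirichlet space \(\Dir\) consists of the \(\mm\)-classes of measurable real functions having a weak \(p\)-upper gradient in \(L^p(\mm)\), and \(W^{1,p}(\X)=\Dir\cap L^p(\mm)\). We put
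\[
\|Df\|_p\coloneqq\||Df|\|_{L^p(\mm)},\qquad\mathcal E_p(f)\coloneqq\tfrac1p\|Df\|_p^p.
\]
The normed space \(D^{1,p}(\X)\) is the quotient of \(\Dir\) by the kernel of \(\|D\cdot\|_p\). The differential \(\d\colon\Dir\to L^p(T^*\X)\) is linear and satisfies \(|\d f|=|Df|\). It obeys the locality, chain, Leibniz, and lattice rules \cite[Theorem 4.4]{AILP2}.

For \(\varphi\in\LIP_{bs}(\X)^n\) set \(|D\varphi|\coloneqq\sum_j|D\varphi_j|\). If \(u\colon\R^n\to\R\) is locally Lipschitz, with slope \(\lip(u)\), then differentiation along curves gives
\begin{equation}\label{eq:comp}
|D(u\circ\varphi)|\leq(\lip(u)\circ\varphi)\,|D\varphi|.
\end{equation}
Consequently \(\d(\psi\circ\varphi)=\sum_j(\partial_j\psi\circ\varphi)\,\d\varphi_j\) for \(\psi\in C^1(\R^n)\). Indeed, for polynomials this is the Leibniz rule, and \eqref{eq:comp} allows us to pass to \(C^1_{loc}\)-limits.

\begin{lemma}[Closure]\label{lem:closure}
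Suppose that \(f_k\in\Dir\) converge \(\mm\)-a.e.\ to a finite function \(f\), and that \(|Df_k|\leq g_k\) with \(g_k\to g\) in \(L^p(\mm)\). Then \(f\in\Dir\) and \(|Df|\leq g\).
\end{lemma}
\begin{proof}
Choose representatives such that \(g_k\) is a weak upper gradient of \(f_k\). By Fuglede's lemma \cite[Section 5.2]{HKST}, along a subsequence \(\int_\gamma|g_k-g|\,\d s\to0\) for \({\rm Mod}_p\)-a.e.\ nonconstant curve \(\gamma\). For almost every such curve, parametrised by arc length, the functions \(f_k\circ\gamma\) are equicontinuous and converge almost everywhere, hence everywhere. So \(g\) is a weak upper gradient of the function equal to \(\lim_kf_k\) where a finite limit exists and to \(0\) elsewhere.
\end{proof}

\begin{lemma}[Folding]\label{lem:fold}
Let \(g\in\LIP_{bs}(\X)\), let \(B\) be a nonempty compact set, and let \(t>0\). There are \(\delta>0\) and \(f\in\LIP_{bs}(\X)\) such that \(f=\dist(g,2\delta\mathbb Z)\) on \(B\) and
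\(\|f\|_{W^{1,p}(\X)}\leq\|\1_B|Dg|\|_{L^p(\mm)}+t\).
\end{lemma}
\begin{proof}
Take \(f\coloneqq\eta_k\dist(g,2\delta\mathbb Z)\), where \(\eta_k\coloneqq(1-k\,\sfd(\cdot,B))^+\). Then \(|f|\leq\delta\eta_k\) and \(|Df|\leq\eta_k|Dg|+\delta k\1_{\{\eta_k>0\}}\). Choose first \(k\) large and then \(\delta\) small.
\end{proof}

\subsection{Vector fields and rank}
The tangent module \(L^q(T\X)\) is the module dual of \(L^p(T^*\X)\). By \cite[Corollary 5.15]{AILP2}, the module generated by the Lipschitz derivations with measure-valued divergence embeds into \(L^q(T\X)\) through an isometric module homomorphism \(\rm J\), and \(\d g({\rm J}b)=b(g)\) for \(g\in\LIP_{bs}(\X)\). Let \(\mathcal V\) be the image under \(\rm J\) of the derivations whose norm and divergence are both in \(L^q(\mm)\). It is a vector space, stable under multiplication by \(\LIP_{bs}(\X)\).

\begin{proposition}[Vector fields with divergence]\label{prop:V}
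The following properties hold:
\begin{itemize}
\item[\(\rm i)\)] Every \(v\in\mathcal V\) has a divergence \(\div v\in L^q(\mm)\) such that \(\int\d f(v)\,\d\mm=-\int f\div v\,\d\mm\) for all \(f\in W^{1,p}(\X)\). Also, \(\div(\eta v)=\eta\div v+\d\eta(v)\) for \(\eta\in\LIP_{bs}(\X)\).
\item[\(\rm ii)\)] Let \(\omega=\sum_{j=1}^na_j\,\d f_j\), with \(a_j\in L^\infty(\mm)\) and \(f_j\in W^{1,p}(\X)\). If \(\omega(v)=0\) for all \(v\in\mathcal V\), then \(\omega=0\).
\item[\(\rm iii)\)] Let \(w=\sum_{i=1}^na_iv_i\), with \(a_i\in L^\infty(\mm)\) and \(v_i\in\mathcal V\). If \(\d g(w)=0\) for all \(g\in\LIP_{bs}(\X)\), then \(w=0\).
\end{itemize}
\end{proposition}
\begin{proof}
Item i) follows from \cite[Lemma 5.17]{AILP2} and the Leibniz rule. In iii), the field \(w\) is the image under \(\rm J\) of the zero derivation.

For ii) we use \cite[Theorem 4.18]{AILP2}. In view of i), it says that for \(f\in W^{1,p}(\X)\) the function \(|Df|\) is the least \(G\in L^p(\mm)^+\) with \(|\d f(v)|\leq G|v|\) for all \(v\in\mathcal V\). Put \(G_0\coloneqq\sum_j|Df_j|\). Let \(c_j\) be constants, let \(f\coloneqq\sum_jc_jf_j\), and let \(E\) be the set where \(|a_j-c_j|\leq\varepsilon\) for every \(j\). On \(E\) we have \(|\d f(v)|\leq\varepsilon G_0|v|\) for all \(v\in\mathcal V\). Hence \(|Df|\leq\varepsilon G_0\) and \(|\omega|\leq2\varepsilon G_0\) on \(E\). Finitely many such sets cover \(\X\), and \(\varepsilon>0\) is arbitrary.
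\end{proof}

\begin{definition}[Rank]\label{def:rank}
Elements \(\xi_1,\ldots,\xi_n\) of an \(L^\infty(\mm)\)-module are \textbf{independent} on a Borel set \(A\) if \(\sum_ja_j\xi_j=0\), with \(a_j\in L^\infty(\mm)\), forces \(a_1=\dots=a_n=0\) a.e.\ on \(A\). The \textbf{rank is at least \(n\) on \(A\)} if each non-negligible Borel subset of \(A\) has a non-negligible Borel subset on which the differentials of some \(f_1,\ldots,f_n\in W^{1,p}(\X)\) are independent.
\end{definition}

Since differentials generate the cotangent module, the rank is its local dimension in the sense of \cite{Gig}. It may depend on \(p\).

\begin{lemma}[Dual frames]\label{lem:frames}
Let \(\mm(A)>0\), and let \(f_1,\ldots,f_n\in W^{1,p}(\X)\) have independent differentials on \(A\). Then:
\begin{itemize}
\item[\(\rm i)\)] There are \(v_1,\ldots,v_n\in\mathcal V\) with \(\det(\d f_j(v_i))\neq0\) on a non-negligible subset of \(A\).
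\item[\(\rm ii)\)] There is \(\varphi\in\LIP_{bs}(\X)^n\) whose components have independent differentials on a non-negligible subset of \(A\).
\end{itemize}
\end{lemma}
\begin{proof}
Let \(0\leq k<n\), and suppose that the minor \(\det(\d f_j(v_i))_{i,j\leq k}\) is nonzero on a non-negligible set \(A'\subseteq A\); the empty minor equals \(1\). Shrink \(A'\) so that all the functions \(\d f_j(v_i)\) with \(i\leq k\) are bounded on it. Expansion along the last row shows that, on \(A'\), the next minor equals \(\omega(v_{k+1})\). Here \(\omega=\1_{A'}\sum_{j\leq k+1}a_j\,\d f_j\), the coefficients are bounded and do not depend on \(v_{k+1}\), and \(a_{k+1}\neq0\) on \(A'\). By independence \(\omega\neq0\), so Proposition \ref{prop:V} ii) provides \(v_{k+1}\) with \(\omega(v_{k+1})\neq0\). This proves i).

Where a determinant of pairings is nonzero, both families involved are independent. We may therefore repeat the argument with the \(v_i\) in place of the \(\d f_j\), using Proposition \ref{prop:V} iii). This proves ii).
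\end{proof}

\section{Sobolev charts}
This section contains the main theorem. We first isolate the Euclidean ingredients of its proof.

\subsection{Almost constant frames in \texorpdfstring{\(\R^n\)}{Rn}}
\begin{lemma}[Isoperimetric inequality with an error]\label{lem:iso}
Let \(B_r\subseteq B_{2r}\) be concentric balls in \(\R^n\). Suppose that \(u\in L^1(B_{2r})\) satisfies \(\partial_iu=\div F_i+g_i\) in distributions for \(i=1,\ldots,n\), where \(F_i\) and \(g_i\) are finite vector and scalar measures. Then
\[
\min\big\{\Leb^n(B_r\cap\{u\leq0\}),\,\Leb^n(B_r\cap\{u\geq1\})\big\}\leq C_n\sum_{i=1}^n\big(|F_i|(B_{2r})+r|g_i|(B_{2r})\big),
\]
where \(C_n\geq1\) depends only on \(n\).
\end{lemma}
\begin{proof}
By scaling, let \(r=1\) and let the centre be the origin. Call \(a\) the sum on the right. After mollification, \(u,F_i,g_i\) are smooth on \(B_{7/4}\), and the \(L^1(B_{7/4})\)-norms of the \(F_i\) and \(g_i\) add up to at most \(a\). Fix \(\zeta\in C_c^\infty(B_{7/4})\) equal to \(1\) on \(B_{3/2}\), let \(\Gamma\) be the fundamental solution of the Laplacian, and put
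\[
w\coloneqq\sum_{i,j}\partial_i\partial_j\big(\Gamma*(\zeta F_{ij})\big)+\sum_i\partial_i\big(\Gamma*(\zeta g_i)\big).
\]
The Calder\'on--Zygmund weak \((1,1)\) estimate \cite[Chapter II]{Ste} and the local integrability of \(\nabla\Gamma\) give \(\Leb^n(B_1\cap\{|w|>1/8\})\leq Ca\).

The function \(h\coloneqq u-w\) is harmonic in \(B_{3/2}\). If \(\rho\) is a fixed radial mollifier supported in \(B_{1/4}\), then \(\nabla h=\nabla u*\rho-\nabla w*\rho\) on \(B_1\). The right-hand side is a sum of convolutions of \(\zeta F_{ij}\) and \(\zeta g_i\) with fixed smooth functions. Thus \(|\nabla h|\leq Ca\) on \(B_1\).

We may assume that \(Ca\leq1/8\), as otherwise the claim holds upon enlarging \(C_n\). Then \(|u-h(0)|\leq1/4\) on \(B_1\) outside a set of measure at most \(Ca\). Hence one of the sets \(B_1\cap\{u<1/4\}\) and \(B_1\cap\{u>3/4\}\) has measure at most \(Ca\). Finally, remove the mollification along a sequence for which the same alternative occurs, and apply Fatou's lemma.
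\end{proof}

Let \(\varphi\in\LIP_{bs}(\X)^n\), and let \(v\in\mathcal V\) and \(\div v\) vanish outside a bounded set. For \(f\in\Dir\cap L^\infty(\mm)\) we have, in distributions on \(\R^n\),
\begin{equation}\label{eq:push}
\sum_j\partial_j\,\varphi_\#\big(f\,\d\varphi_j(v)\,\mm\big)=\varphi_\#\big((\d f(v)+f\div v)\,\mm\big).
\end{equation}
To see this, apply Proposition \ref{prop:V} i) to \(\zeta f\,(\psi\circ\varphi)\), where \(\psi\in C_c^\infty(\R^n)\) and \(\zeta\in\LIP_{bs}(\X)\) equals \(1\) on the bounded set in question.

We also need the following theorem of De Philippis and Rindler \cite[Corollary 1.13]{DPR}. \emph{If the rows of a finite \(\R^{n\times n}\)-valued measure \(\mathbf T\) on \(\R^n\) have finite measures as divergences, then \(\d\mathbf T/\d|\mathbf T|\) is a singular matrix almost everywhere with respect to the singular part of \(|\mathbf T|\).} Matrices carry the Frobenius norm.

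\begin{lemma}[Localisation]\label{lem:loc}
Let \(\varphi\in\LIP_{bs}(\X)^n\) have independent differentials on a Borel set \(A\) with \(\mm(A)>0\), and let \(\varepsilon\in(0,1/8)\). There are a compact set \(K_0\subseteq A\) and \(v_1,\ldots,v_n\in\mathcal V\), vanishing with their divergences outside a bounded set, with the following property. Put
\[
M\coloneqq(\d\varphi_j(v_i))_{i,j},\qquad\lambda\coloneqq\varphi_\#(\mm|_{K_0}),\qquad\sigma\coloneqq\varphi_\#\big(|M-\1_{K_0}I|\,\mm\big),
\]
and let \(\theta\), \(\theta_\sigma\) be the densities of the absolutely continuous parts of \(\lambda\), \(\sigma\). Then
\[
\Leb^n\big(\{\theta>0\}\cap\{\theta_\sigma\leq4\varepsilon\theta\}\big)>0.
\]
Moreover, \(\varphi_\#(\mm|_A)\ll\Leb^n\).
\end{lemma}
\begin{proof}
Take the \(v_i\) from Lemma \ref{lem:frames} i). The map \(M|_A\) has an invertible essential value. Replacing the \(v_i\) with constant linear combinations, we can assume that \(|M-I|\leq\varepsilon\) on a compact set \(K_0\subseteq A\) of positive measure. Next multiply the \(v_i\) by \((1-k\,\sfd(\cdot,K_0))^+\). Since \(M\) is integrable, for large \(k\) we obtain \(\sigma(\R^n)\leq2\varepsilon\lambda(\R^n)\).

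The Lebesgue decomposition of \(\sigma\) with respect to \(\lambda\) and Chebyshev's inequality give a Borel set \(Z\) with \(\lambda(Z)>0\) and \(\sigma|_Z\leq4\varepsilon\lambda|_Z\). Let \(\mathbf T\coloneqq\varphi_\#(M\mm)\). By \eqref{eq:push} with \(f=1\), its rows have finite measures as divergences. Also, \(|\mathbf T-I\lambda|\leq\sigma\), so \(\mathbf T|_Z\) has an invertible density with respect to \(\lambda|_Z\). The theorem quoted above yields \(\lambda|_Z\ll\Leb^n\), and the first claim follows.

If \(\Leb^n(N)=0\) and \(A\cap\varphi^{-1}(N)\) had positive measure, we could apply the first claim to this set. The resulting measure \(\lambda\) would be singular, a contradiction.
\end{proof}

\subsection{The inverse function theorem}
\begin{definition}[Sobolev chart]\label{def:chart}
Let \(K\subseteq\X\) be compact with \(\mm(K)>0\), and let \(n\geq1\). A bi-Lipschitz embedding \(\varphi\colon K\to\R^n\) is an \textbf{\(n\)-dimensional Sobolev chart} if, for some \(C\geq1\), the following hold:
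\begin{itemize}
\item[\(\rm i)\)] \(C^{-1}\Leb^n|_{\varphi(K)}\leq\varphi_\#(\mm|_K)\leq C\Leb^n|_{\varphi(K)}\).
\item[\(\rm ii)\)] There is a linear map \(T\colon\Dir\to\dot W^{1,p}(\R^n)\) such that, for every \(f\),
\[
f=(Tf)\circ\varphi\quad\mm\text{-a.e.\ on }K,\qquad\|\nabla Tf\|_{L^p}\leq C\|Df\|_p.
\]
\item[\(\rm iii)\)] There is a linear map \(S\colon\dot W^{1,p}(\R^n)\to\Dir\) such that, for every \(u\),
\[
Su=u\circ\varphi\quad\mm\text{-a.e.\ on }K,\qquad\|D(Su)\|_p\leq C\|\nabla u\|_{L^p}.
\]
\end{itemize}
\end{definition}

\begin{theorem}[Inverse function theorem]\label{thm:IFT}
Suppose that \(\varphi\in\LIP_{bs}(\X)^n\) is injective on a Borel set \(A\), and that \(\d\varphi_1,\ldots,\d\varphi_n\) are independent on \(A\). Then \(\mm\)-almost all of \(A\) is covered by countably many disjoint compact sets \(K\subseteq A\) such that \(\varphi|_K\) is a Sobolev chart.
\end{theorem}
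\begin{proof}
The hypotheses pass to subsets. By exhaustion, it thus suffices to find one such \(K\) when \(\mm(A)>0\). Below, \(C\) denotes constants that may depend on the objects fixed in the construction, but not on functions, centres, radii, or the parameter \(\delta\).

\smallskip\noindent
\textbf{Step 1: choice of good points.} Fix \(\varepsilon\coloneqq(5nC_n2^{2n+2})^{-1}\), with \(C_n\) as in Lemma \ref{lem:iso}, and apply Lemma \ref{lem:loc}. Write \(|v|\coloneqq\sum_i|v_i|\), and define the finite measure
\[
\tau\coloneqq\varphi_\#\Big(\Big(\sum_i|\div v_i|+|v|+|v|^q+|D\varphi|^p\Big)\mm\Big),
\]
omitting \(|v|^q\) if \(q=\infty\). Let \(\tilde\mm\) be a finite measure with the same null sets as \(\mm\), and let \(N\) be a Lebesgue-null Borel set carrying the singular part of \(\varphi_\#\tilde\mm\). Thus
\begin{equation}\label{eq:null}
\mm(\varphi^{-1}(Z))=0\quad\text{ for every Lebesgue-null Borel set }Z\subseteq\R^n\setminus N.
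\end{equation}
By the differentiation theorem for measures and inner regularity, there are a compact set \(H_0\subseteq\varphi(K_0)\setminus N\) of positive Lebesgue measure and constants \(C_0,r_0>0\) such that, for all \(z\in H_0\),
\begin{gather}
C_0^{-1}\leq\theta(z)\leq C_0,\qquad\tau(B_r(z))\leq C_0r^n\quad\text{ for }r>0,\label{eq:growth}\\
\big(\sigma+|\lambda-\theta(z)\Leb^n|+r\tau\big)(B_r(z))\leq5\varepsilon\theta(z)\Leb^n(B_r(z))\quad\text{ for }r\leq r_0.\label{eq:good}
\end{gather}
By \eqref{eq:null}, \(\lambda|_{H_0}=\theta\Leb^n|_{H_0}\).

Given a real-valued Borel representative of \(f\in\Dir\), let \(\tilde f\) equal \(f\circ(\varphi|_{K_0})^{-1}\) on \(\varphi(K_0)\) and \(0\) elsewhere. Up to Lebesgue-null sets, \(\tilde f|_{H_0}\) does not depend on the representative. We also put
\[
\nu_f\coloneqq\varphi_\#(|v||Df|\,\mm),\qquad e_f\coloneqq\varphi_\#(|Df|^p\,\mm).
\]

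\smallskip\noindent
\textbf{Step 2: comparison of levels.} Let \(z\in H_0\), \(2r\leq r_0\), and \(s<t\). Suppose that each of the sets \(\{\tilde f\leq s\}\) and \(\{\tilde f\geq t\}\) occupies at least a fraction \(2^{-n-1}\) of \(B_r(z)\). We claim that
\begin{equation}\label{eq:levels}
t-s\leq Cr^{1-n}\nu_f(B_{2r}(z)).
\end{equation}
Let \(\chi(a)\coloneqq\min\{1,(a-s)^+/(t-s)\}\) and \(u\coloneqq\chi\circ\tilde f\). Injectivity gives \(\varphi_\#(\chi(f)\,\mm|_{K_0})=u\lambda\). Therefore the vector measures \(E_i\) with components
\[
E_{ij}\coloneqq\varphi_\#(\chi(f)M_{ij}\,\mm)-\delta_{ij}\,\theta(z)\,u\Leb^n
\]
satisfy \(|E_i|\leq\sigma+|\lambda-\theta(z)\Leb^n|\). Applying \eqref{eq:push} to \(\chi(f)\) and \(v_i\), we find
\[
\theta(z)\,\partial_iu=-\div E_i+\gamma_i,\qquad|\gamma_i|\leq\tau+\frac{\nu_f}{t-s}.
\]
Lemma \ref{lem:iso} and \eqref{eq:good} now yield
\[
2^{-n-1}\theta(z)\Leb^n(B_r(z))\leq nC_n\Big(5\varepsilon2^n\theta(z)\Leb^n(B_r(z))+\frac{r\,\nu_f(B_{2r}(z))}{t-s}\Big).
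\]
By the choice of \(\varepsilon\), the first term on the right is half of the left-hand side. This proves \eqref{eq:levels}.

\smallskip\noindent
\textbf{Step 3: a Poincar\'e inequality.} Let \({\rm med}(y,r)\) be the least median of \(\tilde f\) on \(B_r(y)\) with respect to \(\Leb^n\). If \(z\in H_0\), \(2r\leq r_0\), and \(B_{r/2}(y)\subseteq B_r(z)\), then Step 2 gives
\[
|{\rm med}(y,r/2)-{\rm med}(z,r)|\leq Cr^{1-n}\nu_f(B_{2r}(z)).
\]
At points of approximate continuity, \({\rm med}(y,r)\to\tilde f(y)\) as \(r\to0\). Hence, for \(z\in H_0\), \(4r\leq r_0\), and a.e.\ \(y\in H_0\cap B_r(z)\),
\[
|\tilde f(y)-{\rm med}(z,2r)|\leq Cr^{1-n}\nu_f(B_{4r}(z))+C\sum_{k=0}^\infty(2^{-k}r)^{1-n}\nu_f(B_{2^{1-k}r}(y)).
\]
Fubini's theorem gives \(\int_{B_r(z)}\nu_f(B_s(y))\,\d y\leq Cs^n\nu_f(B_{r+s}(z))\). Integrating and summing the geometric series, we obtain
\begin{equation}\label{eq:PI}
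\inf_{c\in\R}\int_{H_0\cap B_r(z)}|\tilde f-c|\,\d y\leq Cr\,\nu_f(B_{4r}(z))\quad\text{ for }z\in H_0,\ 4r\leq r_0.
\end{equation}
In particular, \(\tilde f\) is integrable on \(H_0\).

\smallskip\noindent
\textbf{Step 4: the operator \(T\).} By the Lebesgue density theorem, there are \(r_1\in(0,r_0]\) and a compact set \(H\subseteq H_0\) of positive measure such that
\[
\Leb^n(B_r(z)\setminus H_0)\leq\tfrac12\,101^{-n}\Leb^n(B_r(z))\quad\text{ for }z\in H,\ r\leq r_1.
\]
Shrinking \(H\), we may assume that it lies in a ball \(B_*\) of radius \(r_1/8\). We define
\[
K\coloneqq K_0\cap\varphi^{-1}(H).
\]
Then \(\varphi(K)=H\), and item i) of Definition \ref{def:chart} follows from \eqref{eq:growth}. For \(0<\delta<r_1/400\) and \(x\in\R^n\), put
\[
\varrho(x)\coloneqq\delta+\frac{\dist(x,H)}{100}.
\]
As \(\varrho\) is \(\frac1{100}\)-Lipschitz,
\begin{equation}\label{eq:slow}
|x-y|<13\varrho(x)\quad\Longrightarrow\quad\tfrac12\varrho(y)\leq\varrho(x)\leq2\varrho(y).
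\end{equation}
For \(x\in B_*\), the ball \(B_{\varrho(x)}(x)\) lies in a ball of radius \(101\varrho(x)\leq r_1\) centred on \(H\). So at least half of its measure belongs to \(H_0\). Define
\[
U_\delta(x)\coloneqq\frac{\int_{H_0}k(x,y)\tilde f(y)\,\d y}{\int_{H_0}k(x,y)\,\d y},\qquad k(x,y)\coloneqq\Big(2-\frac{|x-y|}{\varrho(x)}\Big)^+,\qquad x\in B_*.
\]
The denominator is at least \(\varrho^n/C\), while \(k\leq2\) and \(|\nabla_xk|\leq2/\varrho\). Thus \(U_\delta\) is Lipschitz. For given \(x\), pick \(z\in H_0\cap B_{\varrho}(x)\), where \(\varrho=\varrho(x)\). The construction reproduces constants, so \eqref{eq:PI} with \(r=3\varrho\) gives, for a.e.\ \(x\),
\begin{equation}\label{eq:grad1}
|\nabla U_\delta(x)|\leq\frac{C}{\varrho^{n+1}}\inf_{c\in\R}\int_{H_0\cap B_{2\varrho}(x)}|\tilde f-c|\,\d y\leq\frac{C\,\nu_f(B_{12\varrho}(z))}{\varrho^n}.
\end{equation}
If \(p>1\), we apply H\"older's inequality and \eqref{eq:growth}. If \(p=1\), we use that \(|v|\) is bounded. In both cases,
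\begin{equation}\label{eq:grad2}
|\nabla U_\delta|^p\leq C\,P_\delta e_f,\qquad\text{where }P_\delta e(x)\coloneqq\varrho(x)^{-n}e(B_{13\varrho(x)}(x)).
\end{equation}
By \eqref{eq:slow} and Fubini's theorem, \(\int P_\delta e\,\d x\leq Ce(\R^n)\) for every finite measure \(e\). Hence \(\|\nabla U_\delta\|_{L^p(B_*)}\leq C\|Df\|_p\).

For \(p=1\) the gradients are also equi-integrable. Indeed, \(e_f|_H\ll\Leb^n\) by \eqref{eq:null}. For large \(L\) we can therefore write \(e_f=e_1+e_2+e_3\), where \(e_1\leq L\Leb^n\), the measure \(e_2\) is concentrated on \(\{\dist(\cdot,H)\geq1/L\}\), and \(e_3\) has arbitrarily small mass. Both \(P_\delta e_1\) and, by \eqref{eq:slow}, \(P_\delta e_2\) are bounded uniformly in \(\delta\), whereas \(P_\delta e_3\) has uniformly small integral.

As \(\delta\to0\), the functions \(U_\delta\) converge at each point of \(B_*\setminus H\). They converge to \(\tilde f\) a.e.\ on \(H\), by Lebesgue differentiation. Call the limit \(U\). It depends linearly on \(f\). The gradients \(\nabla U_\delta\) are weakly precompact in \(L^p(B_*)\), so the classical Poincar\'e and Rellich theorems give \(U\in W^{1,p}(B_*)\) and \(\|\nabla U\|_{L^p(B_*)}\leq C\|Df\|_p\). Let \(\bar U\) be the mean of \(U\), and let \({\rm Ext}\colon W^{1,p}(B_*)\to W^{1,p}(\R^n)\) be a bounded linear extension operator. Then \(Tf\coloneqq\bar U+{\rm Ext}(U-\bar U)\) satisfies item ii) of Definition \ref{def:chart}.

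\smallskip\noindent
\textbf{Step 5: the inverse is Lipschitz.} Let \(f\in\LIP_{bs}(\X)\) be \(1\)-Lipschitz. Then \(\nu_f\leq\tau\), so \eqref{eq:grad1} and \eqref{eq:growth} show that \(U_\delta\) is \(C\)-Lipschitz on \(B_*\). Since \(\varphi|_{K_0}\) is a homeomorphism onto its image, \(\tilde f|_{H_0}\) is continuous, and \(U_\delta\to\tilde f\) everywhere on \(H\). Hence \(|f(x)-f(y)|\leq C|\varphi(x)-\varphi(y)|\) for \(x,y\in K\). Taking \(f=(R-\sfd(x,\cdot))^+\) with \(R\) large, we conclude that \(\varphi|_K\) is bi-Lipschitz.

\smallskip\noindent
\textbf{Step 6: the operator \(S\).} For \(h\in L^1_{loc}(\R^n)\), let \(A_\delta h(x)\) be the mean of \(h\) on \(B_{\varrho(x)}(x)\). Each ball \(B_{2\varrho(y)}(y)\) lies in a ball of radius \(102\varrho(y)\) centred on \(H\). Jensen's inequality, \eqref{eq:slow}, and \eqref{eq:growth} thus give
\[
\int|A_\delta h|^p\,\d\tau\leq C\int|h(y)|^p\,\frac{\tau(B_{2\varrho(y)}(y))}{\varrho(y)^n}\,\d y\leq C\|h\|_{L^p}^p.
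\]
If \(h\in C_c(\R^n)\), then \(A_\delta h\) converges pointwise and boundedly as \(\delta\to0\). By density, \(A_\delta h\) converges in \(L^p(\tau)\) for every \(h\in L^p(\R^n)\).

Let \(u\in\dot W^{1,p}(\R^n)\). The mean of \(u\) on \(B_r(x)\) is a \(C^1\)-function of \((x,r)\), and its derivatives in \(x\) and in \(r\) are bounded by the mean of \(|\nabla u|\) on that ball. So \(A_\delta u\) is locally Lipschitz, and \eqref{eq:comp} gives
\[
|D((A_\delta u)\circ\varphi)|\leq2\,\big((A_\delta|\nabla u|)\circ\varphi\big)\,|D\varphi|.
\]
Since \(\varphi_\#(|D\varphi|^p\mm)\leq\tau\), the right-hand side converges in \(L^p(\mm)\) to a function of norm at most \(C\|\nabla u\|_{L^p}\). Moreover, \(A_\delta u\) converges everywhere outside \(H\), and it converges to \(u\) a.e.\ on \(H\). By \eqref{eq:null}, the limit \(Su\coloneqq\lim_{\delta\to0}(A_\delta u)\circ\varphi\) exists \(\mm\)-a.e.\ and equals \(u\circ\varphi\) a.e.\ on \(K\). Lemma \ref{lem:closure} yields item iii) of Definition \ref{def:chart}.
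\end{proof}

\subsection{Spaces of maximal rank}
\begin{theorem}[Existence of Sobolev charts]\label{thm:main}
For a Borel set \(A\subseteq\X\) and an integer \(n\geq1\), the following are equivalent:
\begin{itemize}
\item[\(\rm i)\)] The rank is at least \(n\) on \(A\), and \(\mm|_A\) is concentrated on a set of \(\sigma\)-finite \(\Haus^n\)-measure.
\item[\(\rm ii)\)] Up to an \(\mm\)-null set, \(A\) is a countable disjoint union of domains of \(n\)-dimensional Sobolev charts.
\end{itemize}
\end{theorem}
\begin{proof}
\(\bf i)\Longrightarrow ii)\) Again it suffices to find one chart inside \(A\) when \(\mm(A)>0\). By Lemma \ref{lem:frames} ii), there is a compact set \(A'\subseteq A\), with \(\mm(A')>0\) and \(\Haus^n(A')<\infty\), on which some \(\varphi\in\LIP_{bs}(\X)^n\) has independent differentials. By \cite[2.10.11]{Fed},
\[
\int_{\R^n}\#\big(A'\cap\varphi^{-1}(z)\big)\,\d z\leq{\rm Lip}(\varphi)^n\,\Haus^n(A').
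\]
So \(\Leb^n\)-almost every fibre of \(\varphi|_{A'}\) is finite. Lemma \ref{lem:loc} gives \(\varphi_\#(\mm|_{A'})\ll\Leb^n\), so all fibres are finite after an \(\mm\)-null Borel set is removed. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec}, what remains is a countable union of Borel sets on which \(\varphi\) is injective. Theorem \ref{thm:IFT} applies to each of them.

\(\bf ii)\Longrightarrow i)\) The domain \(K\) of a chart has finite \(\Haus^n\)-measure. Extend the chart to \(\varphi\in\LIP_{bs}(\X)^n\), and suppose that the \(\d\varphi_j\) are not independent on \(K\). Normalise the coefficients of a nontrivial relation and approximate them by constants. For each \(\varepsilon>0\) we find a unit vector \(a\in\R^n\) and a compact set \(B\subseteq K\) with \(\mm(B)>0\) and \(|D(a\cdot\varphi)|\leq\varepsilon\) on \(B\). Lemma \ref{lem:fold} gives \(f\) with \(\|Df\|_p^p\leq(2\varepsilon)^p\mm(B)\) and \(Tf(z)=\dist(a\cdot z,2\delta\mathbb Z)\) for a.e.\ \(z\in\varphi(B)\). Then \(|\nabla Tf|=1\) a.e.\ on \(\varphi(B)\), whence
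\[
\mm(B)\leq C\Leb^n(\varphi(B))\leq C^{p+1}(2\varepsilon)^p\,\mm(B).
\]
This is impossible for small \(\varepsilon\).
\end{proof}

By Lemmas \ref{lem:frames} and \ref{lem:loc}, the rank cannot be at least \(n+1\) on a non-negligible set of \(\sigma\)-finite \(\Haus^n\)-measure. This explains the following terminology.

\begin{definition}[Maximal rank]\label{def:max}
The space \((\X,\sfd,\mm)\) has \textbf{maximal rank} (for the exponent \(p\)) if \(\mm\)-almost all of \(\X\) is covered by Borel sets \(A_n\), \(n\geq0\), such that \(A_n\) has \(\sigma\)-finite \(\Haus^n\)-measure and the rank is at least \(n\) on \(A_n\).

It has the \textbf{Lusin--Lipschitz property} if, for each \(f\in W^{1,p}(\X)\), \(\mm\)-almost all of \(\X\) is covered by countably many Borel sets on each of which a representative of \(f\) is Lipschitz.
\end{definition}

\begin{corollary}[Embedding, compactness, and approximation]\label{cor:emb}
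If \((\X,\sfd,\mm)\) has maximal rank, then \(\mm\)-almost all of \(\X\) is covered by countably many disjoint compact sets \(K_j\), each of which is a point of positive mass or the domain of a Sobolev chart. Moreover:
\begin{itemize}
\item[\(\rm i)\)] Each \(f\in\Dir\) has a finite mean \(c_j(f)\) on \(K_j\), and
\begin{equation}\label{eq:chartPI}
\|f-c_j(f)\|_{L^p(\mm|_{K_j})}\leq C_j\|Df\|_p.
\end{equation}
On a chart of dimension \(n>p\), the exponent on the left can be raised to \(np/(n-p)\). On a chart of dimension \(n<p\), the function \(f\) has a \((1-n/p)\)-H\"older representative.
\item[\(\rm ii)\)] Every bounded sequence in \(W^{1,p}(\X)\) has a subsequence that converges \(\mm\)-a.e.\ and in \(L^p(\mm|_{K_j})\) for every \(j\).
\item[\(\rm iii)\)] The space has the Lusin--Lipschitz property.
\end{itemize}
\end{corollary}
\begin{proof}
Make the sets \(A_n\) disjoint. The set \(A_0\) is countable, and Theorem \ref{thm:main} applies to the others. On a single point all claims are trivial. On a chart, apply to \(Tf\) the classical theorems of Poincar\'e, Sobolev, Morrey, and Rellich on a ball containing \(\varphi(K_j)\), and the Lusin--Lipschitz property of \(W^{1,1}_{loc}(\R^n)\). Item ii) then follows by a diagonal argument.
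\end{proof}

\section{Weighted Euclidean spaces}
In this section \(\X=\R^N\), with the Euclidean distance and a boundedly-finite measure \(\mu\). We write \(W^{1,p}(\R^N,\mu)\) for its metric Sobolev space. By locality, linear functions have minimal weak upper gradients on bounded sets. Working first with rational vectors, we obtain for \(\mu\)-a.e.\ \(x\) a seminorm \(\mathsf n_x\leq|\cdot|\) on \(\R^N\) such that
\[
\Big|\sum_ja_j\,\d x_j\Big|(x)=\mathsf n_x(a(x))\quad\text{ for }\mu\text{-a.e.\ }x,
\]
whenever \(a\) is bounded and measurable. Let \(k(x)\) be the codimension of the kernel of \(\mathsf n_x\). On \(\{k=n\}\) the rank is at least \(n\), because \(\mathsf n_x\) is a norm on the span of some \(n\) coordinate vectors.

The gradient is \textbf{closable} in \(L^p(\mu)\) if, whenever \(g_k\in C_c^\infty(\R^N)\) satisfy \(g_k\to0\) and \(\nabla g_k\to G\) in \(L^p(\mu)\), one has \(G=0\). In that case the domain of the closed gradient embeds into \(W^{1,p}(\R^N,\mu)\) with norm at most one, by Lemma \ref{lem:closure}.

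\begin{corollary}[Closable weights]\label{cor:closable}
Let \(\mu\) be a finite measure on \(\R^N\) for which the gradient is closable in \(L^p(\mu)\). Then \((\R^N,\mu)\) has maximal rank. For each \(\varepsilon>0\) there are a compact set \(K\) and a bounded linear operator \(T\colon W^{1,p}(\R^N,\mu)\to W^{1,p}(\R^N)\) such that \(\mu(\R^N\setminus K)<\varepsilon\), the measures \(\mu\) and \(\Leb^N\) are comparable on \(K\), and \(Tf=f\) a.e.\ on \(K\) for all \(f\).
\end{corollary}
\begin{proof}
Let \(g\in C_c^\infty(\R^N)\). By density in energy \cite[Theorem 2.28]{AILP2}, \(g\) is the \(L^p(\mu)\)-limit of functions in \(\LIP_{bs}(\R^N)\) whose asymptotic slopes converge to \(|Dg|\) in \(L^p(\mu)\). Mollifying them, we find \(g_k\in C_c^\infty(\R^N)\) with \(g_k\to g\) and \(|\nabla g_k|\leq G_k\), where \(G_k\to|Dg|\) in \(L^p(\mu)\). A subsequence of \((\nabla g_k)_k\) converges weakly. By Mazur's lemma and closability, its limit is \(\nabla g\). Thus \(|\nabla g|\leq|Dg|\), which shows that \(k(x)=N\) for \(\mu\)-a.e.\ \(x\).

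Apply Theorem \ref{thm:IFT} to a map that equals the identity on a large ball. We get finitely many disjoint compact sets \(K_j\), with union \(K\) satisfying \(\mu(\R^N\setminus K)<\varepsilon\), on which the identity is a chart. Let \(T_j\) be the corresponding operators, and let \(\zeta_j\in C_c^\infty(\R^N)\) have disjoint supports and equal \(1\) on \(K_j\). Put \(Tf\coloneqq\sum_j\zeta_jT_jf\). By the classical Poincar\'e inequality, the \(L^p\)-norm of \(T_jf\) on the support of \(\zeta_j\) is controlled by \(\|\nabla T_jf\|_{L^p}+\|f\|_{L^p(K_j)}\). Hence \(T\) is bounded.
\end{proof}

\begin{theorem}[Characterisation of the Lusin--Lipschitz property]\label{thm:lusin}
Let \(\mu\) be a boundedly-finite Borel measure on \(\R^N\). Then \((\R^N,\mu)\) has the Lusin--Lipschitz property if and only if it has maximal rank.
\end{theorem}
\begin{proof}
One implication is Corollary \ref{cor:emb} iii). For the other, it suffices to show that, for every \(n\), the restriction of \(\mu\) to \(\{k=n\}\) is concentrated on a set of \(\sigma\)-finite \(\Haus^n\)-measure. Suppose not. Then \(n<N\), and by exhaustion there is a compact set \(A\subseteq\{k=n\}\) with \(\mu(A)>0\) such that \(\mu|_A\) vanishes on all Borel sets of finite \(\Haus^n\)-measure.

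\smallskip\noindent
\textbf{Step 1: a uniform estimate.} Put \(\kappa\coloneqq\mu(A)/(8N)\). For \(L\in\N\), let \(\mathcal F_L\) consist of the \(f\in W^{1,p}(\R^N,\mu)\) for which there is a Borel function \(h\colon A\to[0,1]\) with
\[
\int_A(1-h)\,\d\mu\leq\kappa,\qquad\iint_{A\times A}\big(|f(x)-f(y)|-L|x-y|\big)^+h(x)h(y)\,\d\mu(x)\,\d\mu(y)=0.
\]
These sets are closed. Indeed, if \(f_i\to f\) and the associated \(h_i\) converge weakly\(^*\) to \(h\), then \(h_i\otimes h_i\) converges weakly\(^*\) to \(h\otimes h\), while the other factor converges in \(L^1(\mu|_A\otimes\mu|_A)\). They cover the Sobolev space, because a function that is Lipschitz on each of finitely many disjoint compact sets is Lipschitz on their union.

By Baire's theorem, some \(\mathcal F_L\) contains a ball. Taking differences and rescaling, we find a constant \(L'\) with the following property. For each \(f\) there is a Borel set \(A_f\subseteq A\) with \(\mu(A\setminus A_f)\leq2\kappa\) and
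\begin{equation}\label{eq:baire}
|f(x)-f(y)|\leq L'\|f\|_{W^{1,p}(\R^N,\mu)}\,|x-y|\quad\text{ for }\mu\otimes\mu\text{-a.e.\ }(x,y)\in A_f\times A_f.
\end{equation}

\smallskip\noindent
\textbf{Step 2: folding the normal coordinates.} Fix \(\varepsilon>0\). Approximate orthonormal bases of the kernels of \(\mathsf n_x\) by frames from a countable dense family. This gives finitely many disjoint compact sets \(A^j\subseteq A\), with union \(B\) satisfying \(\mu(B)\geq\mu(A)/2\), and for each \(j\) orthonormal vectors \(a^j_1,\ldots,a^j_{N-n}\) with \(\mathsf n_x(a^j_l)\leq\varepsilon\) on \(A^j\). Let \(g_l\in\LIP_{bs}(\R^N)\) equal \(a^j_l\cdot x\) near \(A^j\). Lemma \ref{lem:fold} provides functions \(f_l\) of norm at most \(2\varepsilon\mu(A)^{1/p}\) that equal \(\dist(g_l,2\delta_l\mathbb Z)\) on \(B\).

The set \(B\cap\bigcap_lA_{f_l}\) has measure at least \(\mu(A)/4\). It therefore has a non-negligible Borel subset \(E\), contained in one \(A^j\), on which each \(g_l\) takes values in a single interval \([i\delta_l,(i+1)\delta_l]\). By \eqref{eq:baire},
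\[
|a^j_l\cdot(x-y)|\leq2L'\mu(A)^{1/p}\varepsilon\,|x-y|\quad\text{ for }l=1,\ldots,N-n
\]
for almost all pairs of points of \(E\). By continuity, this holds for all \(x,y\) in the support of \(\mu|_E\). If \(\varepsilon\) is small, the orthogonal projection onto \(\{a^j_1,\ldots,a^j_{N-n}\}^\perp\) is bi-Lipschitz on this support. So the support has finite \(\Haus^n\)-measure and positive \(\mu|_A\)-measure, a contradiction.
\end{proof}

\section{Applications to potential theory}
Following \cite{AILP2}, a boundedly-finite signed Borel measure \(\mu\) on \(\X\) is a \textbf{divergence measure} if it is the divergence of a \(q\)-integrable Lipschitz derivation. By \cite[Theorem 5.9]{AILP2}, this is equivalent to an estimate
\begin{equation}\label{eq:divmeas}
\Big|\int\psi\,\d\mu\Big|\leq C\|\lip_a(\psi)\|_{L^p(\mm)}\quad\text{ for all }\psi\in\LIP_{bs}(\X),
\end{equation}
where \(\lip_a\) is the asymptotic slope. For \(p>1\), the measure \(\mu\) is a \textbf{\(p\)-Laplacian} of \(f\in\Dir\), written \(\mu\in\boldsymbol\Delta_p(f)\), if
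\begin{equation}\label{eq:lap}
-\int\psi\,\d\mu\leq\mathcal E_p(f+\psi)-\mathcal E_p(f)\quad\text{ for all }\psi\in\LIP_{bs}(\X).
\end{equation}
Every \(p\)-Laplacian is a divergence measure \cite[Section 5.3]{AILP2}. We now study the converse.

\subsection{Surjectivity in maximal rank}
\begin{theorem}[Components and completeness]\label{thm:components}
Let \((\X,\sfd,\mm)\) have maximal rank. There are countably many disjoint Borel sets \(U_\alpha\) covering \(\mm\)-almost all of \(\X\), linear functionals \(c_\alpha\) on \(\Dir\), and a Borel function \(w\), positive \(\mm\)-a.e., such that \(\1_{U_\alpha}\in\Dir\), \(|D\1_{U_\alpha}|=0\), and
\begin{equation}\label{eq:wPI}
\int_{U_\alpha}|f-c_\alpha(f)|^p\,w\,\d\mm\leq\int_{U_\alpha}|Df|^p\,\d\mm\quad\text{ for all }f\in\Dir.
\end{equation}
Moreover, \(D^{1,p}(\X)\) is a Banach space.
\end{theorem}
\begin{proof}
Take \(K_j\) and \(c_j\), indexed by integers \(j\geq1\), from Corollary \ref{cor:emb}. Write \(i\sim j\) if \(|c_i(f)-c_j(f)|\leq C\|Df\|_p\) for some \(C\) and all \(f\). This is an equivalence relation. For each class \(\alpha\), let \(U_\alpha\coloneqq\bigcup_{j\in\alpha}K_j\). By \eqref{eq:chartPI}, a function with zero energy is constant on each \(U_\alpha\).

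Let \(i\in\alpha\) and \(j\notin\alpha\). There are \(f_k\) with \(c_i(f_k)=0\), \(c_j(f_k)=1\), and \(\|Df_k\|_p\to0\). Truncate them to take values in \([0,1]\). By \eqref{eq:chartPI} and a diagonal argument, a subsequence converges a.e.\ to a function \(h^j\) with \(h^j=0\) on \(K_i\) and \(h^j=1\) on \(K_j\). Lemma \ref{lem:closure} gives \(|Dh^j|=0\), so \(h^j=0\) on \(U_\alpha\). Consequently \(1-\1_{U_\alpha}=\sup_{j\notin\alpha}h^j\), where an empty supremum is \(0\). This function has zero energy by the lattice rule and Lemma \ref{lem:closure}.

Truncation, the Leibniz rule, and Lemma \ref{lem:closure} now show that \(\1_{U_\alpha}f\in\Dir\), with \(|D(\1_{U_\alpha}f)|\leq\1_{U_\alpha}|Df|\). Fix one index \(i\in\alpha\) and put \(c_\alpha\coloneqq c_i\). Apply \eqref{eq:chartPI} and the definition of \(\sim\) to \(\1_{U_\alpha}f\). For \(j\in\alpha\) we obtain a constant \(C'_j>0\) with
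\[
\int_{K_j}|f-c_\alpha(f)|^p\,\d\mm\leq C_j'\int_{U_\alpha}|Df|^p\,\d\mm.
\]
Then \(w\coloneqq\sum_j(2^jC'_j)^{-1}\1_{K_j}\) satisfies \eqref{eq:wPI}.

By Lemma \ref{lem:closure}, \(\sum_\alpha c_\alpha(f)\1_{U_\alpha}\) has zero energy. So the linear map \(f\mapsto f^\circ\coloneqq f-\sum_\alpha c_\alpha(f)\1_{U_\alpha}\) satisfies
\begin{equation}\label{eq:normal}
\d f^\circ=\d f,\qquad\|f^\circ\|_{L^p(w\mm)}\leq\|Df\|_p.
\end{equation}
Let \((f_k)_k\) be Cauchy for \(\|D\cdot\|_p\), and let \(\omega\coloneqq\lim_k\d f_k\) in \(L^p(T^*\X)\). By \eqref{eq:normal}, a subsequence of \((f_k^\circ)_k\) converges a.e.\ to some \(f\). Lemma \ref{lem:closure} gives \(f\in\Dir\) and \(|D(f-f_l^\circ)|\leq|\omega-\d f_l|\), and the latter tends to \(0\) in \(L^p(\mm)\).
\end{proof}

\begin{theorem}[Surjectivity of the \(p\)-Laplacian]\label{thm:surj}
Let \(p\in(1,\infty)\), and let \((\X,\sfd,\mm)\) have maximal rank. Then every divergence measure is a \(p\)-Laplacian of some \(f\in\Dir\).
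\end{theorem}
\begin{proof}
Let \(\mu\) be a divergence measure. By \cite[Corollary 5.5 and Lemma 5.8]{AILP2}, there is \(v\in L^q(T\X)\) such that the functional \(\Lambda(f)\coloneqq\int\d f(v)\,\d\mm\) has two properties. First, \(\Lambda(\psi)=-\int\psi\,\d\mu\) for \(\psi\in\LIP_{bs}(\X)\). Second, \(\Lambda\) is continuous along bounded sequences of \(W^{1,p}(\X)\) that converge in \(L^p(\mm)\). Any minimiser of \(\mathcal E_p-\Lambda\) on \(\Dir\) satisfies \eqref{eq:lap}, so it suffices to find one.

A minimising sequence has bounded energy. By \eqref{eq:normal}, we can also take it bounded in \(L^p(w\mm)\). Along a subsequence, \(\mathcal E_p\) and \(\Lambda\) converge to limits \(e\) and \(\ell\), and \(e-\ell\) is the infimum. Weak compactness and Mazur's lemma provide convex combinations \(f_k\), and functions \(g_k\), such that
\[
f_k\to f\ \text{ a.e.},\qquad|Df_k|\leq g_k\to g\ \text{ in }L^p(\mm),\qquad\tfrac1p\|g\|_{L^p(\mm)}^p\leq e,\qquad\Lambda(f_k)\to\ell.
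\]
By Lemma \ref{lem:closure}, \(f\in\Dir\) and \(|Df|\leq g\). It remains to check that \(\Lambda(f)=\ell\).

Let \(\eta\in\LIP_{bs}(\X)\) take values in \([0,1]\), and write \(f^R\coloneqq(f\wedge R)\vee(-R)\). The quantity
\[
\int\eta\,\d f_k^R(v)\,\d\mm=\Lambda(\eta f_k^R)-\int f_k^R\,\d\eta(v)\,\d\mm
\]
converges to the corresponding quantity for \(f\). It differs from \(\Lambda(f_k)\) by at most the integral of \(g_k|v|\) over \(\{\eta\neq1\}\cup\{|f_k|>R\}\). Hence
\[
|\ell-\Lambda(f)|\leq2\int_{\{\eta\neq1\}\cup\{|f|\geq R\}}g|v|\,\d\mm.
\]
The right-hand side tends to zero as \(R\to\infty\) and \(\{\eta=1\}\) exhausts \(\X\).
\end{proof}

\subsection{A counterexample in the plane}
\begin{theorem}[Failure of surjectivity]\label{thm:knaster}
There is a compact connected set \(\X\subseteq\R^2\) of positive area with the following properties, for \(\mm\coloneqq\Leb^2|_\X\) and every \(p\in(1,\infty)\). The rank is at least \(1\) on \(\X\), and every function with zero energy is constant. However, \(D^{1,p}(\X)\) is not complete, and some finite divergence measure is not a \(p\)-Laplacian of any function in \(\Dir\).
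\end{theorem}
\begin{proof}
\textbf{Step 1: the space.} Let \({\rm C}\subseteq[0,1]\) be a symmetric Cantor set of positive length, whose \(2^i\) intervals of generation \(i\) all have the same length. Identify the point with address \((x_1,x_2,\ldots)\in\{0,1\}^\N\) with the \(2\)-adic integer \(k=\sum_ix_i2^{i-1}\). Then \(\Leb^1|_{\rm C}\) is a multiple of the Haar measure, and the reflection about \(1/2\) is \(k\mapsto-1-k\). Let \({\rm C}_i\) consist of the points whose first nonzero digit is \(x_i\). The reflection of \({\rm C}_i\) about the midpoint of its convex hull is \(k\mapsto-k\).

Let \(\X\) be the union of the upper semicircles joining \(k\) to \(-1-k\) and the lower semicircles joining \(k\neq0\) to \(-k\). This is Knaster's continuum \cite[\S48.V]{Kur}, built on a fat Cantor set. On each of its countably many families of concentric semicircles, \(\d\mm=\d s\,\d r\), where \(s\) is arc length and \(r\) is the radius. By Fubini's theorem, a family of semicircles with zero \(p\)-modulus corresponds to a null set of radii. So each \(f\in\Dir\) has a representative that is absolutely continuous on almost every closed semicircle. Its arc length derivative \(f'\), taken from left to right, satisfies \(|f'|\leq|Df|\).

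Applied to the two coordinates, this shows that the rank is at least \(1\). A function with zero energy is constant on almost every semicircle. Its trace on \({\rm C}\) is thus invariant under \(k\mapsto-(-1-k)=k+1\), and it is constant by ergodicity.

\smallskip\noindent
\textbf{Step 2: almost invariant functions.} Let \(\mathcal J\coloneqq\{4,9,16,\ldots\}\). Write \(\lceil k/2\rceil\) for \(k/2\) if \(k\) is even, and for \((k+1)/2\) if \(k\) is odd. For \(j\in\mathcal J\), the function
\[
G_j(k)\coloneqq\cos\big(2\pi\,2^{1-j}\lceil k/2\rceil\big)
\]
is well defined and depends only on \(k\) modulo \(2^j\). It satisfies \(G_j(-1-k)=G_j(k)\) for all \(k\), and \(G_j(-k)=G_j(k)\) for even \(k\). For odd \(k\), that is on \({\rm C}_1\), we have \(|G_j(-k)-G_j(k)|\leq4\pi2^{-j}\).

Choose disjoint closed intervals \(I_j\subseteq(0,\pi)\) of length \(j^{-2}\). Let \(W_j\) be the part of the lower semicircles with endpoints in \({\rm C}_1\) where the angular coordinate lies in \(I_j\). Let \(f_j\) be the continuous function that equals \(G_j\) on \({\rm C}\), is locally constant on each semicircle outside \(W_j\), and is affine in the angle on each arc of \(W_j\). It is locally Lipschitz on the compact set \(\X\), hence Lipschitz.

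Near \(W_j\) every curve stays on one semicircle, because \({\rm C}\) is totally disconnected. Away from \(W_j\), the function \(f_j\) is locally constant. Hence \(|Df_j|=|f_j'|\). The radii in \(W_j\) are bounded from below, so \(|f'_j|\leq Cj^22^{-j}\1_{W_j}\). Therefore the partial sums \(F_l\coloneqq\sum_{j\in\mathcal J,\,j\leq l}f_j\) form a Cauchy sequence in \(D^{1,p}(\X)\). Put \(\beta\coloneqq\sum_{j\in\mathcal J}f_j'\).

\smallskip\noindent
\textbf{Step 3: no \(u\in\Dir\) satisfies \(u'=\beta\).} Suppose that such a \(u\) exists. It is constant on almost every upper semicircle, so its trace on \({\rm C}\) is measurable. Integrating along the two semicircles from \(k\) to \(-1-k\) to \(k+1\), we get
\[
u(k+1)-u(k)=\sum_{j\in\mathcal J}\big(G_j(k+1)-G_j(k)\big)\quad\text{ for a.e.\ }k.
\]
Fix \(i\in\mathcal J\) and iterate this identity \(2^{i-1}\) times. The difference \(G_j(k+2^{i-1})-G_j(k)\) vanishes for \(j<i\), equals \(-2G_i(k)\) for \(j=i\), and has modulus at most \(\pi2^{i-j}\) for \(j>i\). Since the gaps of \(\mathcal J\) tend to infinity,
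\[
u(\cdot+2^{i-1})-u+2G_i\to0\quad\text{ in }L^\infty({\rm C})\text{ as }i\to\infty\text{ in }\mathcal J.
\]
Now \(2^{i-1}\to0\) in the compact group of \(2\)-adic integers, so \(u(\cdot+2^{i-1})-u\to0\) in measure. Thus \(G_i\to0\) in measure. This is absurd, because \(|G_i|\leq1\) and \(G_i^2\) has mean \(1/2\). In particular, \((F_l)_l\) has no limit in \(D^{1,p}(\X)\).

\smallskip\noindent
\textbf{Step 4: the measure.} Put \(\Lambda(f)\coloneqq\int|\beta|^{p-2}\beta\,f'\,\d\mm\). The function \(\beta\) is constant on each arc of \(W_j\). For Lipschitz \(\psi\), integration along these arcs gives \(\Lambda(\psi)=-\int\psi\,\d\mu\), where \(\mu\) is a signed measure carried by their endpoints. Its total variation is at most \(C\sum_j(j^22^{-j})^{p-1}<\infty\). H\"older's inequality gives \eqref{eq:divmeas}, so \(\mu\) is a divergence measure.

By Young's inequality, the functional
\[
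\Phi(f)\coloneqq\mathcal E_p(f)-\Lambda(f)+\frac1q\int|\beta|^p\,\d\mm
\]
is non-negative, and it can vanish only if \(f'=\beta\) a.e. As the sets \(W_j\) are disjoint, \(\Phi(F_l)\to0\). Suppose that \(\mu\in\boldsymbol\Delta_p(u)\). Then \(\Phi(u)\leq\Phi(u+\psi)\) for all Lipschitz \(\psi\). On a doubling metric space, such as a subset of the plane, Lipschitz functions are norm dense in \(W^{1,p}(\X)\) for \(p>1\) \cite{ACDM}. Since \(\mm\) is finite, truncation shows that they are also dense in \(D^{1,p}(\X)\). Hence \(\Phi(u)\leq\Phi(F_l)\) for every \(l\). It follows that \(\Phi(u)=0\) and \(u'=\beta\), contradicting Step 3.
\end{proof}

\section{Bibliographical notes}\label{sec:notes}
\subsection*{Preliminaries}
The cotangent module and its local dimension are due to Gigli \cite{Gig}. The description of Sobolev functions through derivations goes back to Di Marino \cite{DM}. We use it in the form established in \cite{AILP1,AILP2}, which covers \(p=1\).

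\subsection*{Sobolev charts}
Cheeger's charts \cite{Ch} require doubling and a Poincar\'e inequality. The \(p\)-weak charts of Eriksson-Bique and Soultanis \cite{EBS} exist on all spaces of finite Hausdorff dimension, and they describe a Sobolev function along almost every curve. Definition \ref{def:chart} asks in addition for a comparison of values at points not known to be joined by a curve. Related links between curve fragments, connectivity, and the differentiability of Lipschitz functions are studied in \cite{EB,BES}.

The singular integral argument in Lemma \ref{lem:iso} is adapted from Allard's strong constancy lemma \cite{All} and from \cite{DPR}. A quantitative version for non-negative measures appears in \cite{BW}. The absolute continuity in Lemma \ref{lem:loc} follows the scheme of \cite{DMR}. The rectifiability contained in Theorem \ref{thm:main} is not new: it is a case of the theorem of Bate and Weigt \cite{BW} on independent Alberti representations. The contribution here is the inequality \eqref{eq:PI} for all Sobolev functions and the resulting identification of the function spaces. Truncation, telescoping of medians, and averaging at a radius proportional to the distance from a closed set are classical devices; compare \cite{HK,Ste}.

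\subsection*{Weighted Euclidean spaces}
On the real line, closable weights for \(p=2\) are described by Hamza's theorem \cite[Section 3.1]{FOT}. For the fact that closability forces absolute continuity in higher dimensions, see \cite{DLP,ABM}. Louet \cite{Lou} proved a pointwise compactness theorem for arbitrary measures on the line, and showed that it has no analogue for arbitrary measures in higher dimensions. Corollary \ref{cor:emb} ii) gives such an analogue in maximal rank. The Lusin--Lipschitz property is well known under doubling and Poincar\'e assumptions \cite{HKST}. It serves as a hypothesis in Oleinik's work on metric-valued Sobolev maps \cite{Ole}.

\subsection*{Applications to potential theory}
In \cite{AILP2}, the surjectivity of the \(p\)-Laplacian is announced under further assumptions that hold on doubling spaces with a Poincar\'e inequality. That class of spaces and the class of spaces of maximal rank do not contain one another. The completeness of homogeneous Newtonian spaces in the presence of a Poincar\'e inequality is studied in \cite{Sha}. For an abstract characterisation of completeness by Poincar\'e-type inequalities, see Schmidt and Zimmermann \cite{SZ}. Step 3 of Theorem \ref{thm:knaster} uses the standard rigidity argument of ergodic theory for showing that a cocycle is not a coboundary.

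\section*{Main notation}
\begin{tabular}{ll}
\(\Dir\), \(D^{1,p}(\X)\)&Dirichlet space and its normed quotient\\
\(\|Df\|_p\), \(\mathcal E_p(f)\)&Dirichlet seminorm and Cheeger energy\\
\(\dot W^{1,p}(\R^n)\)&Locally Sobolev functions with gradient in \(L^p(\R^n)\)\\
\(\mathcal V\)&Vector fields with \(L^q\)-divergence, Proposition \ref{prop:V}\\
\(T\), \(S\)&Operators of a Sobolev chart, Definition \ref{def:chart}\\
\(\boldsymbol\Delta_p(f)\)&Set of \(p\)-Laplacians of \(f\), \eqref{eq:lap}
\end{tabular}

\small
\begin{thebibliography}{99}

\bibitem{ABM}
{\sc G.~Alberti, D.~Bate, and A.~Marchese}, {\em On the closability of differential operators}, J. Funct. Anal., 289 (2025).

\bibitem{All}
{\sc W.~K. Allard}, {\em An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math., 44 (1986), pp.~1--28.

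\bibitem{ACDM}
{\sc L.~Ambrosio, M.~Colombo, and S.~Di~Marino}, {\em Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope}, Adv. Stud. Pure Math., 67 (2015), pp.~1--58.

\bibitem{AILP1}
{\sc L.~Ambrosio, T.~Ikonen, D.~Lu\v ci\'c, and E.~Pasqualetto}, {\em Metric Sobolev spaces I: equivalence of definitions}, Milan J. Math., 92 (2024), pp.~255--347. Correction, ibid. (2025).

\bibitem{AILP2}
{\sc L.~Ambrosio, T.~Ikonen, D.~Lu\v ci\'c, and E.~Pasqualetto}, {\em Metric Sobolev spaces II: dual energies and divergence measures}. Preprint, arXiv, October 2025.

\bibitem{BES}
{\sc D.~Bate, S.~Eriksson-Bique, and E.~Soultanis}, {\em Fragment-wise differentiation and characterization of Lipschitz differentiability spaces}. Preprint, 2024.

\bibitem{BW}
{\sc D.~Bate and J.~Weigt}, {\em Alberti representations and rectifiability of metric spaces}. Preprint, arXiv:2501.02948.

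\bibitem{Ch}
{\sc J.~Cheeger}, {\em Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal., 9 (1999), pp.~428--517.

\bibitem{DMR}
{\sc G.~De~Philippis, A.~Marchese, and F.~Rindler}, {\em On a conjecture of Cheeger}, in Measure theory in non-smooth spaces, De Gruyter, 2017, pp.~145--155.

\bibitem{DPR}
{\sc G.~De~Philippis and F.~Rindler}, {\em On the structure of \(\mathscr A\)-free measures and applications}, Ann. of Math. (2), 184 (2016), pp.~1017--1039.

\bibitem{DM}
{\sc S.~Di~Marino}, {\em Sobolev and BV spaces on metric measure spaces via derivations and integration by parts}. Preprint, arXiv:1409.5620.

\bibitem{DLP}
{\sc S.~Di~Marino, D.~Lu\v ci\'c, and E.~Pasqualetto}, {\em A short proof of the infinitesimal Hilbertianity of the weighted Euclidean space}, C. R. Math. Acad. Sci. Paris, 358 (2020), pp.~817--825.

\bibitem{EB}
{\sc S.~Eriksson-Bique}, {\em Characterizing spaces satisfying Poincar\'e inequalities and applications to differentiability}, Geom. Funct. Anal., 29 (2019), pp.~119--189.

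\bibitem{EBS}
{\sc S.~Eriksson-Bique and E.~Soultanis}, {\em Curvewise characterizations of minimal upper gradients and the construction of a Sobolev differential}, Anal. PDE, 17 (2024), pp.~455--498.

\bibitem{Fed}
{\sc H.~Federer}, {\em Geometric measure theory}, Springer, 1969.

\bibitem{FOT}
{\sc M.~Fukushima, Y.~Oshima, and M.~Takeda}, {\em Dirichlet forms and symmetric Markov processes}, second ed., De Gruyter, 2011.

\bibitem{Gig}
{\sc N.~Gigli}, {\em Nonsmooth differential geometry---an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc., 251 (2018).

\bibitem{HK}
{\sc P.~Haj{\l}asz and P.~Koskela}, {\em Sobolev met Poincar\'e}, Mem. Amer. Math. Soc., 145 (2000).

\bibitem{HKST}
{\sc J.~Heinonen, P.~Koskela, N.~Shanmugalingam, and J.~T. Tyson}, {\em Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.

\bibitem{Kec}
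{\sc A.~S. Kechris}, {\em Classical descriptive set theory}, Springer, 1995.

\bibitem{Kur}
{\sc K.~Kuratowski}, {\em Topology, Vol. II}, Academic Press, 1968.

\bibitem{Lou}
{\sc J.~Louet}, {\em Some results on Sobolev spaces with respect to a measure and applications to a new transport problem}. arXiv:1612.06230.

\bibitem{Ole}
{\sc R.~D. Oleinik}, {\em A relaxation to the post-composition approach to metric-valued Sobolev maps}. Preprint, arXiv:2610.04435.

\bibitem{SZ}
{\sc M.~Schmidt and I.~Zimmermann}, {\em The extended Dirichlet space and criticality theory for nonlinear Dirichlet forms}. Preprint, arXiv:2501.18391.

\bibitem{Sha}
{\sc N.~Shanmugalingam}, {\em Homogeneous Newton-Sobolev spaces in metric measure spaces and their Banach space properties}. Preprint, arXiv:2311.17356.

\bibitem{Ste}
{\sc E.~M. Stein}, {\em Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

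\end{thebibliography}
\end{document}
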